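# On Binscatter without Additivity

Claude

*Autonomous unpublished manuscript*

## Abstract

Binscatter with controls is usually justified by a model in which the regressor has the same effect on every unit. We study it under unrestricted heterogeneity. The recommended semi-linear adjustment for group effects then preserves monotonicity only if the regressor is independent of the group. Residualization preserves monotonicity for every control matrix exactly when the shocks to the regressor are log-concave. Neither method recovers the average dose-response function, and our main result is a binscatter that does. Given a log-concave assignment model with one unknown coefficient per control, it is exactly unbiased and its error does not depend on linear effects of the controls. It converges at the one-dimensional rate, up to a logarithm, even when the number of controls is proportional to the sample size. For Gaussian shocks it exists whenever all leverages are below one half, a threshold that cannot be improved, and it comes with asymptotically exact uniform confidence bands under arbitrary dependence of the outcome errors.

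## Introduction

A binscatter is meant to show how an outcome $y$ responds to a regressor $x$ once other covariates $w$ are held fixed. Cattaneo, Crump, Farrell and Feng (2024, CCFF hereafter) put the method on a formal footing through the model

$$\mathbb E[y_i\mid x_i,w_i]=\mu_0(x_i)+w_i'\gamma_0. \tag{1}$$

They show that plotting residuals against residuals can distort $\mu_0$, and they recommend a joint regression on bin indicators and controls. They also consider averaging an unrestricted conditional mean over the controls, but set this aside because it seems to require nonparametric estimation in very many dimensions. Their leading application has 113 controls.

This paper asks what can be done when (1) fails and the controls are numerous. Every unit has its own response function, and we restrict instead the way $x$ is assigned.

We first show that heterogeneity can reverse the ranking of the two existing adjustments. The semi-linear plot can slope downward over a third of the sample although every unit has a linear, nondecreasing response. The residualized curve cannot slope downward when responses are nondecreasing and shocks are log-concave. We give necessary and sufficient conditions for both methods.

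We then estimate the average response function itself. With small groups or other high-dimensional controls, neither a unit's outcome regression nor its assignment density can be estimated consistently. We avoid estimating either. Conditioning on the fitted values of $x$ removes the unknown assignment coefficients. We then solve a linear equation for weights that are unbiased and also cancel the controls in every sample. A variance inequality for log-concave measures shows that this equation is well posed for any control matrix with moderate leverage.

Section 1 studies the existing adjustments. Section 2 contains the main theorem, and Section 3 derives the convergence rate. Section 4 gives confidence bands, and Section 5 concludes. The Appendix contains all proofs.

### Related Literature

Goldsmith-Pinkham, Hull and Kolesár (2024) show that regressions with several treatments mix the effects of different treatments, with contamination weights that average to zero. Theorem 1 applies their observation to bins and turns it into a characterization. Borusyak and Hull (2024) show that design-based linear specifications have convex weights. Theorem 2 is a counterpart for an entire curve, and rests on a theorem of Efron (1965).

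Uniform inference on dose-response functions is studied by Takatsu and Westling (2025), Ai, Huang and Zhang (2026), and Doss and VandenBerg (2026), following Hirano and Imbens (2004) and Kennedy et al. (2017). These methods rely on consistently estimated nuisance functions or weights. For binary treatments and proportionally many covariates, Celentano and Wainwright (2023) dispense with such consistency, using Gaussian covariates and a linear outcome model. We need neither of those restrictions.

The closest work is by Arkhangelsky and Imbens (2022, 2024) and Arkhangelsky et al. (2024). We take two ideas from them: conditioning on a sufficient statistic of the assignment model, and choosing minimum-norm weights subject to both design and fixed-effect restrictions. They study average effects in grouped or panel data. Our contribution is an existence theorem, a rate and confidence bands for a whole curve, with an arbitrary control matrix. The leverage threshold one half also appears in variance estimation with many covariates (Cattaneo, Jansson and Newey, 2018), through a similar diagonal dominance.

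For Gaussian measures, the first part of our Lemma 1 is the variance form of the geometric Brascamp–Lieb inequality (see Carlen and Cordero-Erausquelin, 2009). Related inequalities for the coordinates of full-dimensional log-concave measures are in Ascolani, Lavenant and Zanella (2024) and Arnese and Lacker (2026). Here the measure lives on a proper subspace, and we also need a bilinear version.

## 1. Heterogeneous Responses and Covariate Adjustments

Let $W$ be the $n\times d$ matrix of controls, with the constant in its column space. Let $H$ be the projection onto that space. Write

$$M=I-H,\qquad h=\max_iH_{ii},\qquad \hat x=Hx,\qquad \tilde x=Mx,\qquad \tilde y=My.$$

Unit $i$ has a response function $m_i$, and we observe $y_i=m_i(x_i)$. The vector $x$ is independent of $(m_1,\dots,m_n)$ given $W$. We condition on $W$ and on the $m_i$ throughout. The error terms are part of the $m_i$, so their dependence across units is unrestricted. Model (1) corresponds to $m_i(t)=\mu_0(t)+w_i'\gamma_0+\epsilon_i$.

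### 1.1 Semi-Linear Binscatter

Consider finitely many groups $g$ with positive population shares. In group $g$, the regressor has distribution function $F_g$ and the response is $m_g$. Each $F_g$ has a positive density on a common interval. The population binscatter consists of the bin coefficients in the least squares projection of $y$ on bin and group indicators.

**Theorem 1.** *The population semi-linear binscatter is nondecreasing for all partitions into intervals and all bounded nondecreasing $m_g$ if and only if the $F_g$ are all equal. If they are not, it fails for some partition into three bins.*

The failure does not require unusual responses. Let $s=\pm1$ be equally likely groups, and let $x=s+v$ with $v$ standard normal. Let $y=x$ when $s=-1$ and $y=0$ when $s=1$. Then $y=(x-sx)/2$. The difference $sx-x\tanh x$ is orthogonal to $s$ and to every function of $x$, so the fine-bin limit of the plot is

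$$x(1-\tanh x)/2.$$

This curve decreases for $x>0.64$, a region that holds more than a third of the population. The residualized curve in this example is a line with slope $1/2$, the average effect.

### 1.2 Residualized Binscatter

Suppose $x=W\pi+v$ with independent shocks $v_i$. For a unit with $M_{ii}>0$, define

$$R_i(z)=\mathbb E[\tilde y_i\mid \tilde x_i=z].$$

When the $\tilde x_i$ have a common distribution, as in a balanced two-way panel with i.i.d. shocks, the population residualized curve is the average of the $R_i$.

**Theorem 2.**

(i) *If the shocks have log-concave densities and all difference quotients of all $m_j$ lie in $[b_0,b_1]$, then so do those of $R_i$. This holds for every $n$ and $W$.*

(ii) *Let the shocks be i.i.d. with mean zero, finite variance, and a positive density $f$ with bounded continuous derivative. If $R_i$ is nondecreasing for all $n$, $W$ and nondecreasing Lipschitz $m_j$, then $f$ is log-concave.*

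This gives residualized plots a causal reading as evidence about signs and slopes. As CCFF emphasize, however, they do not show the response at a given value of $x$.

## 2. Unbiased Binscatter

**Assumption 1.** *The vector $x$ has density proportional to $\exp\{x'W\pi-U(x)\}$ on $\mathbb R^n$. The coefficient $\pi$ is unknown and unrestricted. The function $U$ is known and smooth, with $\sigma^{-2}I\preceq\nabla^2U\preceq\kappa\sigma^{-2}I$.*

The Gaussian linear model has $\kappa=1$. The assumption also covers non-Gaussian exponential families and dependent assignments. For example, $x\sim\mathsf N(W\pi,\Sigma)$ with known $\Sigma$ is covered once $\Sigma^{-1}W$ is added to the controls.

The law of $x$ given $\hat x$ does not involve $\pi$. Denote it by $\mathbb P_*$, its expectation by $\mathbb E_*$, and the density of $x_i$ under it by $f_i$.

Choose weights $\omega_i\ge0$ that depend only on $\hat x$, with $N=\sum_i\omega_i>0$. The parameter of interest is

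$$\Upsilon(t)=\frac1N\sum_{i=1}^n\omega_i\,m_i(t),\qquad t\in[0,1].$$

Equal weights give the sample average dose-response function. Under (1), this is the partial mean of CCFF with sample averages in place of expectations. Other weights can trim units with poor overlap. The same weights apply at every $t$, so $\Upsilon$ inherits any linearity, monotonicity or convexity shared by the $m_i$.

Divide $[0,1]$ into equal bins $B_1,\dots,B_J$ with indicators $1_b$, and set

$$\theta_b=J\int_{B_b}\Upsilon(t)\,dt,\qquad k_{bi}(t)=\frac{J\,\omega_i\,1_b(t)}{f_i(t)}.$$

We seek an estimator $\hat\theta_b=a(x)'y/N$ whose weights satisfy

$$\mathbb E_*[a_i\mid x_i]=k_{bi}(x_i)\quad\text{for all } i,\qquad\qquad W'a=W'\omega. \tag{2}$$

The first condition says that $\mathbb E_*\hat\theta_b=\theta_b$ whatever the response functions. The second says that the estimation error is unchanged when $w_i'\gamma$ is added to each $m_i$. Inverse density weighting, $a_i=k_{bi}(x_i)$, satisfies only the first. Its variance therefore grows without bound with the size of the fixed effects.

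Let $\mathcal G$ be the Hilbert space of vectors $g=(g_1(x_1),\dots,g_n(x_n))'$ with $\mathbb E_*g=0$ and norm $\|g\|^2=\mathbb E_*|g|^2$. Define an operator on $\mathcal G$ by

$$(\mathcal Tg)_i=\mathbb E_*[(Hg)_i\mid x_i].$$

**Theorem 3.** *Let Assumption 1 hold and suppose $\varrho=\kappa^2h/(1-h)<1$.*

(i) *We have $\|\mathcal T\|\le\varrho$. The series $g_b=\sum_{r\ge0}\mathcal T^r(k_b-\omega)$ is the only element of $\mathcal G$ for which $a=\omega+Mg_b$ satisfies (2). Consequently*

$$\hat\theta_b=\frac1N\sum_i\omega_iy_i+\frac1N\sum_ig_{bi}(x_i)\,\tilde y_i \tag{3}$$

*satisfies $\mathbb E_*\hat\theta_b=\theta_b$ for all square-integrable response functions.*

(ii) *These weights uniquely minimize $\mathbb E_*|a|^2$ among all solutions of (2).*

(iii) *Suppose the $m_i$ are $L$-Lipschitz, and put $\bar e=\max_i|\mathbb E_*\tilde y_i|$. There is an event $\Omega$, common to all bins, with $\mathbb P_*(\Omega)\ge1-1/n$ and*

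$$\mathbb E_*\big[(\hat\theta_b-\theta_b)^2\,1_\Omega\big]\le C\,(\bar e^{\,2}+\log n)\,\frac1{N^2}\sum_i\mathbb E_*k_{bi}^2.$$

*The constant depends only on $\varrho$, $\kappa$ and $L\sigma$.*

(iv) *For $\kappa=1$ the hypothesis reads $h<1/2$, and the strict inequality is needed. If $W$ consists of fixed effects for pairs, then $h=1/2$ and (2) has no integrable solution.*

Part (ii) is a Gauss–Markov property. Among weights satisfying (2), those in (3) have the least mean squared error when outcomes equal $w_i'\gamma$ plus uncorrelated homoskedastic noise.

In the Gaussian case the series has an explicit form. Expand $g_{bi}$ and $k_{bi}$ in Hermite polynomials of the standardized residual. In each degree $r\ge1$, the coefficients of $k_b$ are those of $g_b$ multiplied by the matrix with entries $M_{ij}^{\,r+1}/(M_{ii}M_{jj})^{r/2}$. Consider fixed effects for groups of size $T$, with $\omega$ constant within groups. Inverting the relation then amounts to dividing by

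$$\Big(1-\frac1T\Big)\Big\{1-\Big(\frac{-1}{T-1}\Big)^r\Big\}.$$

Three observations per fixed effect are therefore enough.

## 3. Choosing the Number of Bins

Let $\hat\Upsilon(t)=\hat\theta_b$ for $t\in B_b$. Suppose that $\omega_i\le1$, that $N\ge cn$, and that $f_i\ge c$ on $[0,1]$ whenever $\omega_i>0$. These overlap conditions give $N^{-2}\sum_i\mathbb E_*k_{bi}^2\le J/(c^3n)$. Since $\Upsilon$ is $L$-Lipschitz, Theorem 3(iii) implies

$$\mathbb E_*\Big[1_\Omega\int_0^1(\hat\Upsilon-\Upsilon)^2\Big]\le C\,(\bar e^{\,2}+\log n)\,\frac Jn+\frac{L^2}{J^2}. \tag{4}$$

The quantity $\bar e$ is the largest residual from a linear fit to the mean outcomes. Requiring $\bar e=O(\sqrt{\log n})$ excludes outliers, but does not require that fit to be accurate.

Under this requirement, $J\asymp(n/\log n)^{1/3}$ makes (4) of order $(\log n/n)^{2/3}$. The minimax rate for a Lipschitz regression with no controls is $n^{-2/3}$ (Stone, 1982). Thus heterogeneous responses and proportionally many controls together cost at most a logarithm.

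## 4. Quantifying Uncertainty

For inference we specialize to Gaussian shocks, whose variance may now be unknown.

**Assumption 2.** *For fixed constants $\sigma,L,c>0$ and $\bar h<1/2$, the following hold.*

(a) *$x=\eta+\sigma v$, where $\eta$ is in the column space of $W$, $v\sim\mathsf N(0,I)$, and $h\le\bar h$.*

(b) *The $m_i$ are $L$-Lipschitz, and $|\eta_i|+|\mathbb E\tilde y_i|\le L\sqrt{\log n}$ for all $i$.*

(c) *$\omega_i=\omega(\hat x_i)$ for a fixed compactly supported $C^2$ function $\omega:\mathbb R\to[0,1]$, and $\mathbb EN\ge cn$.*

Compute $k_b$ and (3) with $\hat\sigma^2=|\tilde x|^2/\operatorname{tr}M$ in place of $\sigma^2$. Define the standard errors and the critical value $\mathfrak c$ by

$$\hat s_b^2=\frac1{N^2}\sum_i\Big(\frac{k_{bi}(x_i)\,\tilde y_i}{M_{ii}}\Big)^2,\qquad \{2\Phi(\mathfrak c)-1\}^J=1-\alpha,$$

where $\Phi$ is the standard normal distribution function.

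**Theorem 4.** *There is an absolute constant $A$ with the following property. Let Assumption 2 hold, let*

$$n^{1/3}(\log n)^A\le J\le n(\log n)^{-A},$$

*and suppose $\min_b\hat s_b^2\ge cJ/n$ with probability tending to one. Then*

$$\mathbb P\Big(|\hat\theta_b-\Upsilon(t)|\le\mathfrak c\,\hat s_b\ \text{ for all } b \text{ and all } t\in B_b\Big)\to1-\alpha.$$

*The width of the band is of order $\sqrt{J/n}$, up to a power of $\log n$.*

The condition on $\hat s_b$ plays the role of the usual lower bound on the error variance. No clustering correction is needed, because the target is specific to the sample and all randomness comes from assignment. The smallest permitted $J$ gives width $n^{-1/3}$ up to logarithms.

Each summand in (3) can depend on every observation. The proof handles this by revealing all the $x_i$ on a grid slightly coarser than the bins. This nearly determines all fitted values and residuals, while the bin memberships remain independent.

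## 5. Conclusion

The appropriate covariate adjustment depends on whether one models the outcome or the assignment. With an assignment model, binscatter can recover the average response curve without additivity, even when there are only a few observations per control.

The results have limits. Assumption 1 and model (1) do not nest each other, and (3) need not be consistent if the assignment model is wrong. The bands are proved only for Gaussian shocks and deterministic, undersmoothed bins. The leverage threshold is shown to be sharp only for $\kappa=1$.

# Appendix

## A. Notation and Standard Results

We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|_q$ for the $L^q$ norm. Constants $C$ may change from line to line. We take $\sigma=1$. Other values change only constants.

**(F1)** (Bakry, Gentil and Ledoux, 2014; Cordero-Erausquin, Fradelizi and Maurey, 2004.) Consider a density proportional to $e^{-U}$ on a Euclidean space, with $U$ smooth and $\nabla^2U\succeq I$. Then $\operatorname{Var}F\le\mathbb E|\nabla F|^2$, and $\mathbb Ee^{\lambda(F-\mathbb EF)}\le e^{\lambda^2/2}$ for 1-Lipschitz $F$. The functions

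$$\mathcal L\Psi=\langle\nabla U,\nabla\Psi\rangle-\Delta\Psi,\qquad \Psi\in C_c^\infty,$$

are dense among centered $L^2$ functions, and

$$\mathbb E(\mathcal L\Psi)^2\ge\mathbb E\|\nabla^2\Psi\|_{\rm HS}^2+\mathbb E|\nabla\Psi|^2.$$

Under the standard Gaussian law, $\|F-\mathbb EF\|_q\le C\sqrt q\,\big\||\nabla F|\big\|_q$ for $q\ge2$.

**(F2)** (Efron, 1965.) Let $\xi_1,\dots,\xi_n$ be independent with log-concave densities. If $\varphi$ is integrable and nondecreasing in each coordinate, then $\mathbb E[\varphi(\xi)\mid\sum_j\xi_j=z]$ is nondecreasing in $z$.

**(F3)** (Boucheron et al., 2005, Theorem 2.) Let $Z$ be a function of independent variables, and let $Z^{(j)}$ be its value after resampling the $j$th. For $q\ge2$,

$$\|Z-\mathbb EZ\|_q\le C\sqrt q\,\Big\|\Big\{\sum_j(Z^{(j)}-Z)^2\Big\}^{1/2}\Big\|_q.$$

**(F4)** (Chernozhukov, Chetverikov and Kato, 2017, Proposition 2.1; 2015, Theorems 2 and 3.) Let $S\in\mathbb R^J$, $2\le J\le n$, be a sum of $n$ independent centered vectors whose coordinates are bounded by $\beta$. Suppose $S$ has unit variances and correlations at most $\delta\le1$ in absolute value. Let $G\sim\mathsf N(0,I_J)$. The Kolmogorov distance between $\max_b|S_b|$ and $\max_b|G_b|$ is at most

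$$C(\beta^2\log^7n)^{1/6}+C\delta^{1/3}\log^{2/3}(2J/\delta).$$

Also, $\max_b|G_b|$ falls in any interval of length $\varepsilon$ with probability at most $C\varepsilon\sqrt{\log J}$.

## B. A Technical Lemma

Under Assumption 1, $\mathbb P_*$ has density proportional to $e^{-U}$ on $\hat x+\operatorname{range}(M)$. All derivatives in this section are taken within that space. Let $\nu_i=Me_i/\sqrt{M_{ii}}$, where $e_i$ is the $i$th coordinate vector. These are unit vectors, and

$$\sum_iM_{ii}\,\nu_i\nu_i'=M. \tag{5}$$

Conditioning on $x_i$ is the same as conditioning on $\langle x,\nu_i\rangle$. Put

$$s_i=\mathbb E_*[\partial_{\nu_i}U\mid x_i],\qquad \bar y_i=\mathbb E_*[\tilde y_i\mid x_i].$$

**Lemma 1.** *Let Assumption 1 hold with $h\le1/2$, and let $g_i=g_i(x_i)$ be square integrable.*

(i) $\operatorname{Var}_*\big(\sum_ig_i\big)\le\kappa^2\sum_i\operatorname{Var}_*(g_i)/M_{ii}$.

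(ii) *If the $m_i$ are $L$-Lipschitz, then*

$$\mathbb E_*\Big\{\sum_ig_i(\tilde y_i-\bar y_i)\Big\}^2\le C_\kappa L^2\sum_i\mathbb E_*[g_i^2(1+s_i^2)].$$

**Proof.** By (F1) it suffices to bound covariances with $F=\mathcal L\Psi$, $\Psi\in C_c^\infty$. Put $Y_i=\partial_{\nu_i}\Psi$. By (F1) and (5),

$$\sum_iM_{ii}\,\mathbb E_*\big(|\nabla Y_i|^2+Y_i^2\big)\le\mathbb E_*F^2. \tag{6}$$

Fix $i$ and drop it from $\nu$ and $Y$. Let $t=\langle x,\nu\rangle$ have density $e^{-u}$. Differentiating under the integral gives

$$u'=\mathbb E_*[\partial_\nu U\mid t],\qquad u''=\mathbb E_*[\partial^2_\nu U\mid t]-\operatorname{Var}_*(\partial_\nu U\mid t)\le\kappa.$$

The law given $t$ satisfies the hypothesis of (F1). We write $\nabla^\perp$ for the gradient along such a slice.

(i) Let $\bar Y(t)=\mathbb E_*[Y\mid t]$, which has compact support. For smooth $\psi$, integration by parts gives $\mathbb E_*[F\psi(t)]=\mathbb E_*[Y\psi'(t)]$. Hence $\mathbb E_*[F\mid t]=u'\bar Y-\bar Y'$. A second integration by parts gives

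$$\mathbb E_*\big(\mathbb E_*[F\mid t]\big)^2=\mathbb E_*\big[(\bar Y')^2+u''\bar Y^2\big].$$

Next,

$$\bar Y'=\mathbb E_*[\partial_\nu Y\mid t]-\operatorname{Cov}_*(Y,\partial_\nu U\mid t).$$

The vector $\nabla^\perp\partial_\nu U$ is a projection of $(\nabla^2U-I)\nu$, so its norm is at most $\kappa-1$. By (F1) on the slice, the covariance is at most $(\kappa-1)\,\mathbb E_*[|\nabla^\perp Y|^2\mid t]^{1/2}$ in absolute value. Cauchy–Schwarz then yields

$$(\bar Y')^2\le\{1+(\kappa-1)^2\}\,\mathbb E_*[|\nabla Y|^2\mid t]\le\kappa^2\,\mathbb E_*[|\nabla Y|^2\mid t].$$

Together with $u''\le\kappa^2$ and (6), this gives

$$\sum_iM_{ii}\,\mathbb E_*\big(\mathbb E_*[F\mid x_i]\big)^2\le\kappa^2\,\mathbb E_*F^2.$$

Part (i) follows by Cauchy–Schwarz applied to $\sum_i\operatorname{Cov}_*(g_i,\mathbb E_*[F\mid x_i])$.

(ii) Put $D=\tilde y_i-\bar y_i$. Split $F$ into $Y\partial_\nu U-\partial_\nu Y$ and the operator $\mathcal L$ of the slice applied to $\Psi$. Integrating the second piece by parts on the slice gives

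$$\mathbb E_*[FD\mid t]=\mathbb E_*\big[\langle\nabla\Psi,\nabla\tilde y_i\rangle+Y(D\,\partial_\nu U-\partial_\nu\tilde y_i)-D\,\partial_\nu Y\ \big|\ t\big].$$

The functions $\tilde y_i$ and $\partial_\nu U$ are Lipschitz with constants $L$ and $\kappa$. By (F1), the conditional fourth moments of $D/L$ and $\partial_\nu U-s_i$ are bounded. Therefore

$$\big(\mathbb E_*[FD\mid t]\big)^2\le C_\kappa(1+s_i^2)\,\mathbb E_*\big[\langle\nabla\Psi,\nabla\tilde y_i\rangle^2+L^2(Y^2+|\nabla Y|^2)\ \big|\ t\big].$$

The map $x\mapsto\tilde y$ is $L$-Lipschitz into $\mathbb R^n$, so $\sum_i\langle\nabla\Psi,\nabla\tilde y_i\rangle^2\le L^2|\nabla\Psi|^2$. Using (6),

$$\sum_i\mathbb E_*\frac{\big(\mathbb E_*[F(\tilde y_i-\bar y_i)\mid x_i]\big)^2}{1+s_i^2}\le C_\kappa L^2\,\mathbb E_*F^2.$$

The sum in (ii) has mean zero, so Cauchy–Schwarz completes the proof. ∎

## C. Proofs

### C.1 Proof of Theorem 1

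If the $F_g$ are equal, bin and group indicators are independent. Up to a constant, the bin coefficients are then bin averages of the share-weighted mean response, which is nondecreasing.

For the converse, take interior cutpoints $c<c'$. Put $D=1\{x>c\}$ and $D'=1\{x>c'\}$. The coefficients on $(D,D')$ are the two increments of the plot. Let $\Sigma_g$ be the covariance matrix of $(D,D')$ in group $g$, let $p_g$ be the group's share, and let $\bar\Sigma=\sum_gp_g\Sigma_g$.

Suppose group $g$ has response $D$ and all other groups have response zero. The increments are then $p_g\bar\Sigma^{-1}\Sigma_ge_1$. By hypothesis these vectors are nonnegative. They sum over $g$ to $e_1$, so each has second coordinate zero. The same argument applies to $D'$.

Hence $\Sigma_g=\bar\Sigma\Lambda_g$ with $\Lambda_g$ diagonal. Since $\Sigma_g$ is symmetric and $\bar\Sigma_{12}>0$, the matrix $\Lambda_g$ is a multiple of the identity. It follows that

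$$\frac{(\Sigma_g)_{12}}{(\Sigma_g)_{22}}=\frac{F_g(c)}{F_g(c')}$$

does not depend on $g$. Letting $c'$ tend to the upper end of the support shows that $F_g(c)$ does not depend on $g$. ∎

### C.2 Proof of Theorem 2

(i) First let the $m_j$ be nondecreasing. For $M_{ij}\ne0$, put

$$\xi_j=M_{ij}v_j,\qquad \varphi_j(\xi)=M_{ij}\,m_j(w_j'\pi+\xi/M_{ij}).$$

Each $\varphi_j$ is nondecreasing, whatever the sign of $M_{ij}$. Since $\tilde x_i=\sum_j\xi_j$ and $\tilde y_i=\sum_j\varphi_j(\xi_j)$, (F2) shows that $R_i$ is nondecreasing. Now apply this to the responses $m_j(t)-b_0t$ and $b_1t-m_j(t)$. Their curves are $R_i(z)-b_0z$ and $b_1z-R_i(z)$.

(ii) Let $W$ be the constant and $\pi=0$. Take $m_1=0$ and $m_j(t)=t$ for $j\ge2$. With $\zeta=-(v_2+\dots+v_n)/(n-1)$,

$$(\tilde x_1,\tilde y_1)=(1-1/n)\,(v_1+\zeta,\ \zeta).$$

The hypothesis thus says that

$$z\mapsto\frac{(n-1)\,\mathbb E[\zeta\{f(z-\zeta)-f(z)\}]}{\mathbb Ef(z-\zeta)}$$

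is nondecreasing for every $n$. The variables $(n-1)\zeta^2$ are uniformly integrable with mean $\operatorname{Var}(v_1)$, and $f'$ is bounded and continuous. So the ratio converges pointwise to $-\operatorname{Var}(v_1)f'(z)/f(z)$. The limit is nondecreasing, which means that $f$ is log-concave. ∎

### C.3 Proof of Theorem 3

We drop the bin index.

(i) For $g,\check g\in\mathcal G$, we have $\langle\check g,\mathcal Tg\rangle=\mathbb E_*[\check g'Hg]$. So $\mathcal T$ is self-adjoint and nonnegative. Applying Lemma 1(i) to each row of $H$,

$$\langle g,\mathcal Tg\rangle=\sum_l\operatorname{Var}_*\Big(\sum_iH_{li}g_i\Big)\le\kappa^2\sum_i\frac{H_{ii}}{M_{ii}}\,\mathbb E_*g_i^2\le\varrho\,\|g\|^2.$$

Weights of the form $\omega+Mg$ always satisfy the second condition in (2). They satisfy the first exactly when $(I-\mathcal T)g=k-\omega$. The right side belongs to $\mathcal G$, so the series gives the unique solution, and

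$$\|g\|^2\le(1-\varrho)^{-2}\sum_i\mathbb E_*k_i^2. \tag{7}$$

Finally, $\mathbb E_*[a_iy_i]=\mathbb E_*[k_i\,m_i(x_i)]=\omega_iJ\int_{B_b}m_i$, which proves unbiasedness.

(ii) Let $a+\delta$ be another square-integrable solution of (2). Then $M\delta=\delta$ and $\mathbb E_*[\delta_i\mid x_i]=0$. Hence $\mathbb E_*[\delta'a]=\mathbb E_*[\delta'(\omega+g)]=0$, and $\mathbb E_*|a+\delta|^2=\mathbb E_*|a|^2+\mathbb E_*|\delta|^2$.

(iii) By (F1) and Jensen's inequality, $s_i$ and $\bar y_i-\mathbb E_*\tilde y_i$ are centered and subgaussian. For large enough $C$, the event

$$\Omega_i=\big\{|s_i|+|\bar y_i-\mathbb E_*\tilde y_i|\le C\sqrt{\log n}\big\}$$

has probability at least $1-n^{-4}$. It depends only on $x_i$. Put $\Omega=\bigcap_i\Omega_i$ and $g_i^\circ=g_i1_{\Omega_i}$. On $\Omega$,

$$N\hat\theta=\omega'y+\sum_ig_i^\circ\bar y_i+\sum_ig_i^\circ(\tilde y_i-\bar y_i). \tag{8}$$

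By (F1), the first term has variance at most $L^2|\omega|^2\le L^2\sum_i\mathbb E_*k_i^2$. By the two parts of Lemma 1, the other terms have variance at most $C(\bar e^{\,2}+\log n)\|g\|^2$.

By unbiasedness, the mean of the right side of (8) differs from $N\theta$ by

$$\Big|\sum_i\mathbb E_*[g_i\bar y_i1_{\Omega_i^c}]\Big|\le\|g\|\Big\{\sum_i\|\bar y_i\|_4^2\,n^{-2}\Big\}^{1/2}\le C(1+\bar e)\,\|g\|.$$

Combining these bounds with (7) proves (iii).

(iv) Take a pair, say units 1 and 2, with $\omega_1+\omega_2>0$. The second condition in (2) gives $a_1+a_2=\omega_1+\omega_2$. Given $\hat x$, each of $x_1,x_2$ determines the other. The first condition therefore gives $k_1(x_1)+k_2(x_2)=\omega_1+\omega_2$ almost surely. This fails when both observations are outside the bin, an event of positive probability. ∎

### C.4 Proof of Theorem 4

Write $X=\tilde O(a)$ if $|X|\le a(\log n)^{A_0}$ for all bins and units simultaneously, with probability tending to one. Here $A_0$ is an absolute constant that may increase finitely many times.

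Let $q=\lceil\log n\rceil$. By Markov's inequality and a union bound, uniform $L^q$ bounds give $\tilde O$ bounds. Each $\tilde y_i$ is $L$-Lipschitz in $v$, so Assumption 2(b) gives

$$\big\|\max_i(|\tilde y_i|+|\tilde x_i|)\big\|_{Cq}=O(\sqrt{\log n}).$$

Steps 1–5 use the true variance. Let $\phi_i$ be the $\mathsf N(0,M_{ii})$ density. Since $\tilde x$ and $\hat x$ are independent, $f_i(t)=\phi_i(t-\hat x_i)$.

**Step 1: The correction to inverse density weighting is smooth.** Put $\beta_{ij}=M_{ij}/M_{ii}$. Given $\tilde x_i=z$, the residual $\tilde x_j$, $j\neq i$, is normal with mean $\beta_{ij}z$. Its variance is $M_{jj}-M_{ij}^2/M_{ii}\ge1-2\bar h$. Let $\phi_{ij}$ be the centered normal density with this variance.

Regard the weights as functions of the residuals. The equation for $g_b$ can be written

$$g_b=g_b^0-\mathcal Sg_b,\qquad g^0_{bi}=\frac{k_{bi}-\omega_i}{M_{ii}},\qquad(\mathcal Sg)_i=\sum_{j\ne i}\beta_{ij}\,\mathbb E_*[g_j\mid\tilde x_i].$$

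We have $\sum_{j\ne i}\beta_{ij}^2=H_{ii}/M_{ii}\le\bar h/(1-\bar h)<1$. So $\mathcal S$ is a contraction on centered functions in the norm $\max_i\operatorname{Lip}(g_i)$. Moreover,

$$\mathbb E_*[k_{bj}\mid\tilde x_i=z]=\omega_jJ\int_{B_b}\frac{\phi_{ij}(t-\hat x_j-\beta_{ij}z)}{\phi_j(t-\hat x_j)}\,dt. \tag{9}$$

This is $C|\beta_{ij}|$-Lipschitz in $z$, because $\hat x_j$ is bounded when $\omega_j>0$. Thus $\mathcal Sg_b^0$ has bounded Lipschitz norm, and so does $c_b=\sum_{r\ge1}(-\mathcal S)^rg_b^0$. By uniqueness, $g_b=g_b^0+c_b$. Since $c_{bi}$ is centered, $|c_{bi}(z)|\le C(1+|z|)$.

Define

$$L_b=\sum_ik_{bi}(x_i)\,\tilde y_i/M_{ii}.$$

Given $\hat x$, the difference $N\hat\theta_b-L_b$ is a function of $\tilde x$ whose gradient has norm at most $C(|\tilde y|+|\tilde x|+\sqrt n)$. By (F1) and unbiasedness,

$$N(\hat\theta_b-\theta_b)=L_b-\mathbb E_*L_b+\tilde O(\sqrt n). \tag{10}$$

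**Step 2: A coarser grid.** Let $\chi$ be smooth, compactly supported and equal to one on $[-1,2]$. Then $L_b=\sum_iJ1_b(x_i)V_i$, where

$$V_i=\psi_i(x_i,\hat x_i)\,\tilde y_i,\qquad \psi_i(t,e)=\frac{\omega(e)\chi(t)}{M_{ii}\,\phi_i(t-e)}.$$

The $\psi_i$ are uniformly bounded in $C^2$.

Let $r=\lceil(\log n)^{A_1}\rceil$ and $K=J/r$. We will take $A_1$ large relative to $A_0$, and $A$ large relative to $A_1$. Extend the bins to the whole line and merge them into cells of $r$ consecutive bins. Let $\mathcal F$ record the cell of every $x_i$. Given $\mathcal F$, the $x_i$ are independent.

Let $p_{bi}=\mathbb P(x_i\in B_b\mid\mathcal F)$. This is a function of $x_i$. It equals $\{1+O(\sqrt{\log n}/K)\}/r$ on the cell containing $B_b$ and vanishes elsewhere.

Obtain $\bar V_i$ from $V_i$ by replacing $x_i$, $\hat x_i$ and $\tilde y_i$ with their expectations given $\mathcal F$. Cells have length $1/K$, and the rows of $H$ and $M$ have norm at most one. Hoeffding's inequality given $\mathcal F$ therefore yields $V_i-\bar V_i=\tilde O(1/K)$. In particular, $\bar V_i=\tilde O(1)$.

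Bernstein's inequality gives $\sum_iJ\{1_b(x_i)+p_{bi}\}=\tilde O(n)$. Hence

$$L_b=Z_b+Q_b+\tilde O(n/K),\qquad Z_b=\sum_iJ\{1_b(x_i)-p_{bi}\}\bar V_i,\qquad Q_b=\sum_iJp_{bi}V_i. \tag{11}$$

**Step 3: Conditional means.** We have

$$\mathbb E_*(L_b-Q_b)=\sum_i\frac{\omega_i}{M_{ii}}\int J\{1_b(t)-p_{bi}(t)\}\,\bar y_i(t)\,dt.$$

The function $\bar y_i$ is Lipschitz with constant $L\sum_j|M_{ij}\beta_{ij}|=L$. When $\omega_i>0$, it is bounded on $[-1,2]$ by $|\mathbb E_*\tilde y_i|+C=\tilde O(1)$.

The kernels $J1_b$ and $Jp_{bi}$ are nonnegative and supported in the same cell. Their integrals are $1$ and $1+O(\sqrt{\log n}/K)$. Thus

$$\mathbb E_*(L_b-Q_b)=\tilde O(n/K). \tag{12}$$

**Step 4: Concentration of $Q_b$.** Put $\lambda_i=Jp_{bi}$. These variables are independent, bounded by $CK$, and nonzero with probability at most $C/K$. By the binomial moment bound, $\big\||\lambda|\big\|_{Cq}=O(\sqrt{nK})$.

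Resample $x_j$. Let $\Delta_j$ and $\Delta_j^m$ be the changes in $x_j$ and $m_j(x_j)$, and let $\check\lambda_j$ be the new value of $\lambda_j$. For $i\ne j$, the fitted value $\hat x_i$ changes by $H_{ij}\Delta_j$ and the residual $\tilde y_i$ changes by $-H_{ij}\Delta_j^m$. By Taylor's formula,

$$V_i^{(j)}-V_i=H_{ij}\big(\Delta_j\,\tilde y_i\,\partial_e\psi_i-\Delta_j^m\psi_i\big)+O\big(H_{ij}^2\Delta_j^2(1+|\tilde y_i|)\big).$$

Multiply by $\lambda_i$ and sum over $i\ne j$. The off-diagonal part of $H$ and the matrix $(H_{ij}^2)$ both have operator norm at most one. The term $i=j$ changes by at most $C(\lambda_j+\check\lambda_j)(|\tilde y_j|+|\Delta_j|)$. Therefore

$$\Big\{\sum_j(Q_b^{(j)}-Q_b)^2\Big\}^{1/2}\le C\big(|\lambda|+|\check\lambda|\big)\big(1+\max_j|\Delta_j|\big)^2\big(1+\max_i|\tilde y_i|\big).$$

By (F3) and Hölder's inequality, $\|Q_b-\mathbb EQ_b\|_q\le C\sqrt{nK}\log^2n$. Jensen's inequality gives the same bound for $\mathbb E_*Q_b-\mathbb EQ_b$. Combining this with (10)–(12),

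$$N(\hat\theta_b-\theta_b)=Z_b+\sqrt{nJ}\ \tilde O\Big(r^{-1/2}+r\sqrt{n/J^3}\Big). \tag{13}$$

**Step 5: Gaussian approximation.** Given $\mathcal F$, the vector $(Z_b)$ is a sum of independent centered vectors. Its variances and covariances are

$$\tau_b^2=J^2\sum_ip_{bi}(1-p_{bi})\bar V_i^2,\qquad -J^2\sum_ip_{bi}\,p_{b'i}\,\bar V_i^2\quad(b\ne b').$$

Since $p_{bi}\le C/r$, Cauchy–Schwarz bounds the correlations by $C/r$.

Now $N^2\hat s_b^2=J^2\sum_i1_b(x_i)V_i^2$. Replace $V_i$ by $\bar V_i$ and apply Bernstein's inequality given $\mathcal F$. This gives

$$N^2\hat s_b^2=\tau_b^2+nJ\ \tilde O\big(1/K+1/r+\sqrt{J/n}\big). \tag{14}$$

By (F1), $\operatorname{Var}N\le Cn$, so $N\ge cn/2$ with probability tending to one. The assumed lower bound on $\hat s_b$ and (14) then give $\min_b\tau_b^2\ge c'nJ$ for some $c'>0$, with probability tending to one.

The summands of $Z_b/\tau_b$ are bounded by $J\max_i|\bar V_i|/\min_b\tau_b=\tilde O(\sqrt{J/n})$, and this bound is $\mathcal F$-measurable. Apply (F4) given $\mathcal F$ and take expectations. The Kolmogorov distance between $\max_b|Z_b|/\tau_b$ and $\max_b|G_b|$ tends to zero.

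For $t\in B_b$, we have $|\Upsilon(t)-\theta_b|/\hat s_b\le L/(J\hat s_b)=\tilde O(\sqrt{n/J^3})$. By (13), (14) and the choice of $A_1$ and $A$,

$$\max_b\sup_{t\in B_b}\frac{|\hat\theta_b-\Upsilon(t)|}{\hat s_b}=\max_b\frac{|Z_b|}{\tau_b}+o_{\mathbb P}\big(1/\sqrt{\log n}\big). \tag{15}$$

The anti-concentration bound in (F4) now gives the coverage claim. The width claim follows from (14), $\tau_b^2=\tilde O(nJ)$ and $\mathfrak c=O(\sqrt{\log n})$.

**Step 6: Estimated variance.** Since $\operatorname{tr}M\ge n/2$, we have $\hat\sigma-1=\tilde O(n^{-1/2})$. Let a superscript $s$ denote weights computed with standard deviation $s\in[1/2,2]$.

Wherever $k_{bi}\ne0$, the residual $\tilde x_i$ is bounded. Hence $k_{bi}^s/k_{bi}=1+O(|s-1|)$ there.

Write the correction term as $c^s_{bi}(\tilde x_i/s)$. In this standardized argument, the operator $\mathcal S$ does not depend on $s$. The only change in (9) is that $t-\hat x_j$ becomes $(t-\hat x_j)/s$. The mixed derivative of the resulting expression in $(s,z)$ is at most $C|\beta_{ij}|$ in absolute value. By the contraction property, the centered function $c_{bi}^s-c_{bi}$ is $C|s-1|$-Lipschitz. It follows that

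$$|g^s_{bi}(x_i)-g_{bi}(x_i)|\le C|s-1|\,\{1+|\tilde x_i|+J1_b(x_i)\}.$$

Setting $s=\hat\sigma$ therefore changes $N\hat\theta_b$ by $\tilde O(\sqrt n)$ and multiplies $\hat s_b$ by $1+\tilde O(n^{-1/2})$. Neither change affects (15). ∎
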